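\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\ext}{ex}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}

\title{Denser uniform hypergraphs of girth $6$ and $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $\ext_r(N,g)$ for the largest size of an $N$-vertex $r$-uniform hypergraph without Berge cycles shorter than $g$. We prove that $\ext_3(N,8)\geq N^{\frac54-\frac{c}{\sqrt{\log N}}}$ for a constant $c$ and all large $N$. This improves the exponent $\frac{11}{9}$ that Parvatov obtained from generalized octagons. The construction uses two parabolas over a prime field and a set without three-term progressions. For every $r\geq3$ we also prove $\ext_r(N,6)=\Omega(N^{\frac{11}{8}})$ and $\ext_r(N,8)=\Omega(N^{\frac{11}{9}})$, which removes the loss in the exponents of both of Parvatov's bounds.
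\end{abstract}

\section{Introduction}
All hypergraphs below are finite and have no repeated edges. A hypergraph is \emph{$r$-uniform} when every edge consists of $r$ vertices. It is \emph{$r$-partite} when the vertex set splits into $r$ classes, each meeting every edge at most once. Distinct edges $e_0,\ldots,e_{k-1}$ and distinct vertices $v_0,\ldots,v_{k-1}$, where $k\geq2$, form a (Berge) \emph{cycle of length $k$} if $v_i\in e_i\cap e_{i+1}$ for every $i\in\Z/k\Z$. A hypergraph has \emph{girth at least $g$} if it has no cycle of length less than $g$. Dense hypergraphs of this kind yield good locally recoverable codes \cite{XY,ST}. Logarithms are natural.

Let $\ext_r(N,g)$ be the largest number of edges that an $r$-uniform hypergraph with $N$ vertices and girth at least $g$ can have. We consider $r\geq3$ and $g\in\{6,8\}$. The upper bound $\ext_r(N,8)=O(N^{\frac43})$ follows from the work of Gy\H{o}ri and Lemons \cite{GL}, and $\ext_r(N,6)=o(N^{\frac32})$ is due to Conlon, Fox, Sudakov and Zhao \cite{CFSZ}. In the other direction, Shangguan and Tamo \cite{ST} proved $\ext_r(N,g)=\Omega(N^{\frac{g-1}{g-2}}(\log N)^{\frac1{g-2}})$, and Haymaker, Tait and Timmons \cite{HTT} obtained $\ext_r(N,6)=\Omega(N^{\frac43})$ from codes. The best lower bounds known to us, even for $r=3$, are those of Parvatov \cite{P}:
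\begin{align}\label{eq_old}
\ext_r(N,6)\geq N^{\frac{11}{8}-O(1/\sqrt{\log N})},\qquad
\ext_r(N,8)\geq N^{\frac{11}{9}-O(1/\sqrt{\log N})}.
\end{align}
They come from substituting generalized polygons into one another recursively. Our main result (Theorem \ref{th_1}) raises the second exponent for triple systems:
\begin{align*}
\ext_3(N,8)\geq N^{\frac54-O(1/\sqrt{\log N})}.
\end{align*}
For arbitrary $r$ we replace \eqref{eq_old} by
\begin{align*}
\ext_r(N,6)=\Omega\big((N/r)^{\frac{11}{8}}\big),\qquad
\ext_r(N,8)=\Omega\big((N/r)^{\frac{11}{9}}\big),
\end{align*}
with absolute implied constants and with $r$ allowed to grow as a power of $N$ (Theorem~\ref{th_2}). These results do not determine the true exponents. For $r=3$, $g=8$ a gap between $\frac54$ and $\frac43$ remains. For $g=6$, and for $g=8$ with $r\geq4$, we gain only the subpolynomial factor lost in \eqref{eq_old}.

Several ingredients are borrowed. Any two classes of our triple system span a union of subgraphs of Wenger's graph of girth $8$ \cite{W}. Behrend's sets \cite{B} are used in the manner of Ruzsa and Szemer\'edi \cite{RS}. Polynomial identities with variables in restricted ranges were used to exclude grids from triple systems in \cite{GS,KSW}. What is new here is the way the three Wenger graphs are fitted together, which reduces the one difficult type of $7$-cycle to an inhomogeneous linear equation. Theorem \ref{th_2} uses the same polygons as \cite{P}. In place of the recursion it passes to a subgraph far from a fixed element, a device familiar from the cage problem \cite{GH}.

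\section{Preliminary observations}

\paragraph*{First observation}
Let $p$ be a prime. For $\kappa\in\F_p$ consider the parabola
\[
\gamma_\kappa(a)=(a,\,a^2+\kappa a)\in\F_p^2,\qquad a\in\F_p .
\]
Its chords are
\begin{align}\label{eq_chord}
\gamma_\kappa(a)-\gamma_\kappa(a')=(a-a')\,(1,\ a+a'+\kappa).
\end{align}
Let $j\in\{2,3\}$, let $a_1,\ldots,a_j\in\F_p$ be distinct, and let $c_1,\ldots,c_j\in\F_p$ be nonzero with sum $0$. Then
\begin{align}\label{eq_vand}
c_1\gamma_\kappa(a_1)+\cdots+c_j\gamma_\kappa(a_j)\neq0 .
\end{align}
Otherwise we would have $\sum c_i=\sum c_ia_i=\sum c_ia_i^2=0$. This is impossible because the columns $(1,a_i,a_i^2)$ of a Vandermonde matrix are linearly independent.

\paragraph*{Second observation}
Call a set $B\subseteq\Z$ \emph{progression-free} if it contains no three numbers $b,b+d,b+2d$ with $d\neq0$. By Behrend's theorem \cite{B}, there is an absolute constant $C$ such that for every integer $M\geq2$ some progression-free set $B\subseteq\{0,\ldots,M-1\}$ satisfies
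\begin{align}\label{eq_behrend}
|B|\geq Me^{-C\sqrt{\log M}}.
\end{align}

Let $B$ be progression-free, and let $P,P',P''$ be points of the set $\{(y,z)\in\Z^2: y-z\in B\}$. Suppose that $P'$ differs from $P$ in exactly one coordinate, and that $P''$ differs from $P'$ in exactly the other coordinate. Then the sum $y+z$ takes different values at $P$ and $P''$.

Indeed, if these values were equal, the two moves would change $y$ by some $d\neq0$ and $z$ by $-d$. Each move would then increase $y-z$ by $d$, and the values of $y-z$ at $P,P',P''$ would form a progression in $B$.

\section{The construction}

\paragraph{The hypergraph}
Fix a prime $p\geq23$ and put
\[
M=\lfloor p/10\rfloor,\qquad \kappa=6M,\qquad \gamma=\gamma_0,\qquad \delta=\gamma_\kappa .
\]
Thus $M\geq2$ and $10M<p$. Take a progression-free set $B\subseteq\{0,\ldots,M-1\}$ satisfying \eqref{eq_behrend}, and let
\[
T=\{(x,y,z)\in\Z^3:\ 0\leq x<M,\ \ 0\leq z<M,\ \ y-z\in B\}.
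\]
Then $|T|=M^2|B|$, and on $T$ we have $0\leq y<2M$ and $0\leq y+z<3M$. So reduction modulo $p$ is injective on the values of each of $x$, $y$, $z$ and $y+z$. We use the same letters for these integers and for their residues.

Let $V_1,V_2,V_3$ be disjoint copies of $\F_p\times\F_p\times\F_p^2$. For $(x,y,z)\in T$ and $w\in\F_p^2$, let $e(x,y,z,w)$ be the triple consisting of the vertices
\begin{align*}
\big(y,\ z,\ w-x\,\gamma(y+z)\big)&\in V_1,\\
\big(x,\ z,\ w\big)&\in V_2,\\
\big(x,\ y,\ w-z\,\delta(y)\big)&\in V_3.
\end{align*}
These triples are the edges of a $3$-partite hypergraph $\mathcal{H}_p$ on $V_1\cup V_2\cup V_3$. The second vertex of an edge determines $x,z,w$, and the first determines $y$. Hence $\mathcal{H}_p$ has $3p^4$ vertices and exactly $p^2M^2|B|$ edges.

The value of $\kappa$ was chosen to make two congruences impossible. Let $a,a'$ be values of $y+z$ on $T$, let $y,y'$ be values of $y$, let $z,z'$ be values of $z$, and let $c$ be an integer with $|c|<M$. Then
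\begin{align}
a+a'&\not\equiv y+y'+\kappa\pmod p,\label{eq_A}\\
z+z'-c&\not\equiv\kappa\pmod p,\label{eq_B}
\end{align}
because in each case the right side exceeds the left side by an integer strictly between $0$ and $10M$.

\paragraph{Cycles as closed paths}
Consider two distinct edges with a common vertex. By the definition of the edges, their parameters $(x,y,z,w)$ differ in one of the following ways.
\begin{center}
\begin{tabular}{c|c|c|c}
class of the vertex & unchanged & change of $w$ & name\\ \hline
$V_1$ & $y,z$ & $\Delta x\cdot\gamma(y+z)$ & $x$-step\\
$V_2$ & $x,z$ & $0$ & $y$-step\\
$V_3$ & $x,y$ & $\Delta z\cdot\delta(y)$ & $z$-step
\end{tabular}
\end{center}
In each row the remaining one of the coordinates $x,y,z$ does change, since otherwise $w$ would be unchanged too and the edges would coincide.

Suppose that $\mathcal{H}_p$ has a cycle of length $k\leq7$. The parameters $(x,y,z)$ of its edges trace a closed path in $T$ made of $k$ nonzero steps parallel to the axes. Consecutive vertices of the cycle are distinct vertices of one edge, so they lie in different classes. Therefore cyclically consecutive steps have different directions. Since the path is closed, the increments in each direction add up to zero, and so every direction that occurs does so at least twice. Finally, $w$ returns to its initial value, that is,
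\begin{align}\label{eq_main}
X+Z=0,\quad\text{where}\quad
X=\sum_{x\text{-steps}}\Delta x\cdot\gamma(y+z),\quad
Z=\sum_{z\text{-steps}}\Delta z\cdot\delta(y).
\end{align}
At least two directions occur. If all three occur, then there are two or three $x$-steps, because $k\leq7$. We show that each of these possibilities contradicts \eqref{eq_main}.

\paragraph{Paths with two directions}
The two directions alternate, so each occurs $j=k/2\in\{2,3\}$ times. Any two steps of one direction are separated, on one side of the path, by a single step of the other direction. So the steps of one direction are made at $j$ distinct values of the other moving coordinate.

If the directions are $x$ and $y$, or $x$ and $z$, then the $x$-steps are made at distinct values of $y+z$, and $X\neq0$ by \eqref{eq_vand}. Moreover $Z=0$. In the first case there are no $z$-steps, and in the second case $y$ is constant, so that $Z=\delta(y)\sum\Delta z=0$.

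If the directions are $y$ and $z$, then $X=0$. The $z$-steps are made at distinct values of $y$, so $Z\neq0$ by \eqref{eq_vand}. In all cases $X+Z\neq0$.

\paragraph{Three directions and two $x$-steps}
Whenever all three directions occur, removing the $x$-steps cuts the path into nonempty \emph{arcs} of $y$-steps and $z$-steps. We note the following property.
\begin{quote}
$(*)$\quad If an arc has at most two steps, then $y+z$ takes different values at its ends.
\end{quote}
This is clear for one step. An arc of two steps consists of a $y$-step and a $z$-step, so the second observation applies to it.

Now suppose there are exactly two $x$-steps, and let $a,a'$ be the values of $y+z$ at them. The two arcs have at most five steps in total, so one of them has at most two. Hence $a\neq a'$ by $(*)$. The two increments of $x$ are opposite and nonzero, so \eqref{eq_chord} gives
\[
X=\mu\,(1,\ a+a')\quad\text{with }\mu\neq0.
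\]

There are at most five $y$-steps and $z$-steps together, so one of these two directions occurs exactly twice. If it is $z$, the sum $Z$ has only two terms. If it is $y$, the coordinate $y$ takes only two values on the path. Either way all $z$-steps are made at values $y$ or $y'$, possibly equal, and their increments add up to zero. So $Z$ is a multiple of $\delta(y)-\delta(y')$, and by \eqref{eq_chord}
\[
Z=\lambda\,(1,\ y+y'+\kappa)\quad\text{for some }\lambda\in\F_p.
\]
Now \eqref{eq_main} gives $\lambda=-\mu$, and then $a+a'=y+y'+\kappa$ in $\F_p$. This contradicts \eqref{eq_A}.

\paragraph{Three directions and three $x$-steps}
In this case $k=7$, there are two $y$-steps and two $z$-steps, and the arcs have lengths $1,1,2$. The long arc contains one step of each kind. So one short arc is a $y$-step and the other is a $z$-step.

Let the $x$-step between the two short arcs be made at the point $(y,z)$ of the $yz$-plane. Reversing the path if necessary, we may assume that it is followed by the $y$-step. The three $x$-steps are then made, in order, at
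\[
(y,z),\qquad(y+s,z),\qquad(y,z+t)
\]
for some nonzero $s,t$. Denote their increments by $c_0,c_1,c_2$, so that $c_0+c_1+c_2=0$, and put $a=y+z$. The numbers $a$, $a+s$, $a+t$ are distinct by $(*)$. By \eqref{eq_vand} we have $X\neq0$, and by \eqref{eq_chord}
\begin{align*}
X&=c_0\gamma(a)+c_1\gamma(a+s)+c_2\gamma(a+t)\\
&=c_1s\,(1,\ 2a+s)+c_2t\,(1,\ 2a+t).
\end{align*}

The long arc leads from $(y+s,z)$ to $(y,z+t)$ through either $(y,z)$ or $(y+s,z+t)$. In the first case both $z$-steps are made at the same value $y$. Then $Z=0$, which contradicts \eqref{eq_main}.

In the second case one $z$-step has increment $t$ and is made at $y+s$, while the other has increment $-t$ and is made at $y$. Thus
\[
Z=t\big(\delta(y+s)-\delta(y)\big)=st\,(1,\ 2y+s+\kappa),
\]
and the two coordinates of \eqref{eq_main} read
\begin{align}
c_1s+c_2t+st&=0,\label{eq_1}\\
c_1s(2a+s)+c_2t(2a+t)+st(2y+s+\kappa)&=0.\label{eq_2}
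\end{align}
Subtracting $2a$ times \eqref{eq_1} from \eqref{eq_2}, and using $a=y+z$, we get
\begin{align}\label{eq_3}
c_1s^2+c_2t^2+st(s+\kappa-2z)=0.
\end{align}
Multiplying \eqref{eq_1} by $s$ and by $t$ gives $c_1s^2=-st(c_2+s)$ and $c_2t^2=-st(c_1+t)$. With these substitutions \eqref{eq_3} becomes
\[
st\,(\kappa-2z-t-c_1-c_2)=0.
\]
Since $st\neq0$ in $\F_p$ and $c_1+c_2=-c_0$, it follows that
\[
z+(z+t)-c_0\equiv\kappa\pmod p .
\]
Here $z$ and $z+t$ are values of the third coordinate on $T$, and $|c_0|<M$. This contradicts \eqref{eq_B}.

All cases are now excluded, and we have proved the following lemma.

\begin{lem}\label{lem_1}
For every prime $p\geq23$, the $3$-uniform hypergraph $\mathcal{H}_p$ has girth at least $8$. It has $3p^4$ vertices and at least $p^2M^3e^{-C\sqrt{\log M}}$ edges, where $M=\lfloor p/10\rfloor$. $\square$
\end{lem}

\paragraph{The lower bound for $\ext_3(N,8)$}
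Let $N$ be large. By Bertrand's postulate there is a prime $p\geq23$ with
\[
\tfrac12(N/3)^{\frac14}<p\leq(N/3)^{\frac14}.
\]
Pad $\mathcal{H}_p$ with isolated vertices up to $N$ vertices. Since $p/20\leq M\leq N$, Lemma \ref{lem_1} shows that the number of edges is at least
\[
20^{-3}p^5e^{-C\sqrt{\log N}}\geq20^{-3}\,2^{-5}(N/3)^{\frac54}e^{-C\sqrt{\log N}}.
\]
For large $N$ this exceeds $N^{\frac54}e^{-(C+1)\sqrt{\log N}}$. Taking $c=C+1$, we obtain our main result.

\begin{theorem}\label{th_1}
There is a constant $c>0$ such that every sufficiently large integer $N$ satisfies
\begin{align*}
\ext_3(N,8)\geq N^{\frac54-\frac{c}{\sqrt{\log N}}}.
\end{align*}
\end{theorem}
$\square$

\section{Hypergraphs from generalized hexagons and octagons}
We turn to arbitrary $r$. A \emph{generalized $g$-gon} is a bipartite graph of diameter $g$ and girth $2g$. The vertices in its two classes are called \emph{points} and \emph{lines}. We assume that every line is adjacent to $s+1$ points and every point to $t+1$ lines. We need two classical families, see \cite{T}:
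\begin{itemize}
\item $g=6$, $s=q$, $t=q^3$, for every prime power $q$;
\item $g=8$, $s=q$, $t=q^2$, for every odd power $q$ of $2$.
\end{itemize}

Take such a polygon and fix a line $\ell_0$ with points $P_1,\ldots,P_{s+1}$. Since the girth is $2g$, a vertex at distance $j$ from $\ell_0$, where $1\leq j\leq g-1$, has a unique shortest path to $\ell_0$. One of its neighbors is at distance $j-1$ and all the others are at distance $j+1$. Let $W_i$ be the set of points at distance $g-1$ from $\ell_0$ whose shortest path to $\ell_0$ passes through $P_i$. Moving away from $P_i$, we have alternately $t$ and $s$ choices for $g-2$ steps. Therefore
\[
|W_i|=(st)^{\frac g2-1}.
\]

Let $L$ be the set of lines at distance $g$ from $\ell_0$, and let $\ell\in L$. As the graph is bipartite of diameter $g$, all $s+1$ points of $\ell$ are at distance $g-1$ from $\ell_0$. No two of them lie in the same set $W_i$. Otherwise there would be two different paths of length $g-1$ from $\ell$ to $P_i$, and hence a cycle of length at most $2g-2$. So $\ell$ has exactly one point in each $W_i$. Every point of $W_1$ is adjacent to $t$ lines of $L$, and consequently
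\[
|L|=t\,(st)^{\frac g2-1}.
\]

For $2\leq r\leq s+1$, form a hypergraph on $W_1\cup\cdots\cup W_r$ by taking, for each $\ell\in L$, the $r$ points of $\ell$ in this set as an edge. Two lines have at most one common point, so these edges are distinct. A cycle of length $k$ in the hypergraph gives a cycle of length $2k$ in the polygon, so the hypergraph has girth at least $g$. Substituting the two families, we arrive at the following lemma.

\begin{lem}\label{lem_2}
Let $q$ be a prime power and let $2\leq r\leq q+1$. There is an $r$-uniform hypergraph of girth at least $6$ with $rq^8$ vertices and $q^{11}$ edges. If $q$ is an odd power of $2$, there is also an $r$-uniform hypergraph of girth at least $8$ with $rq^9$ vertices and $q^{11}$ edges. $\square$
\end{lem}

It remains to choose $q$ for a given $N$ and to add isolated vertices. Suppose $N\geq2^8r^9$ and put $Q=(N/r)^{\frac18}$, so that $Q\geq2r$. There is a power $q$ of $2$ with $Q/2<q\leq Q$. Then $r<q$, $rq^8\leq N$ and $q^{11}>2^{-11}Q^{11}$. If $r$ is fixed and $N\to\infty$, the prime number theorem lets us take instead a prime $q\leq Q$ with $q=(1-o(1))Q$.

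Similarly, suppose $N\geq2^{18}r^{10}$ and put $Q=(N/r)^{\frac19}$, so that $Q\geq4r$. There is an odd power $q$ of $2$ with $Q/4<q\leq Q$. Then $r<q$, $rq^9\leq N$ and $q^{11}>2^{-22}Q^{11}$. Lemma \ref{lem_2} now gives our second theorem.

\begin{theorem}\label{th_2}
For all integers $r\geq2$ and $N$,
\begin{align*}
\ext_r(N,6)&\geq2^{-11}(N/r)^{\frac{11}{8}}&&\text{if }N\geq2^8r^9,\\
\ext_r(N,8)&\geq2^{-22}(N/r)^{\frac{11}{9}}&&\text{if }N\geq2^{18}r^{10}.
\end{align*}
Moreover, $\ext_r(N,6)\geq(1-o(1))(N/r)^{\frac{11}{8}}$ for fixed $r$ as $N\to\infty$.
\end{theorem}
$\square$

\end{document}
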